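\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complementary polynomials with unimodular coefficients]{On the existence of complementary sets of polynomials with unimodular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Polynomials of the same degree with unimodular coefficients are called complementary if the squares of their moduli add up to a constant on the unit circle. The problem of how few polynomials are needed for a given degree goes back to work of Golay, Turyn, and Frank. In the known constructions for arbitrary degree, this number is unbounded. We prove that four polynomials suffice for every sufficiently large degree, and that every number greater than four is possible as well. This establishes, for large lengths, the unimodular analogue of the conjecture that four complementary binary sequences exist for every length. Whether two or three polynomials suffice remains open.
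\end{abstract}

\maketitle

\section{Introduction}

Polynomials $f_1,\dots,f_M\in\C[z]$ of degree $n-1$, all of whose coefficients have modulus $1$, form a \emph{complementary set} of \emph{size} $M$ and \emph{length} $n$ if
\[
\abs{f_1(z)}^2+\dots+\abs{f_M(z)}^2=Mn\quad\text{for $\abs{z}=1$}.
\]
Equivalently, the aperiodic autocorrelations of the $M$ coefficient sequences add up to zero at every nonzero shift. Golay~\cite{Golay} studied pairs with coefficients $\pm1$, Tseng and Liu~\cite{TsengLiu} and Turyn~\cite{Turyn} studied larger sets, and Sivaswamy~\cite{Sivaswamy} and Frank~\cite{Frank} allowed complex coefficients. The basic problem is to decide for which $M$ and $n$ a complementary set exists, and in particular whether one fixed size serves for all lengths. For coefficients $\pm1$, a long-standing conjecture asserts that size $4$ does (see~\cite{Turyn},~\cite{Djokovic}). By the construction of Goethals and Seidel~\cite{GoethalsSeidel}, this would imply the Hadamard conjecture.

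Allowing complex coefficients has so far made little difference. Pairs with coefficients $\pm1$ exist for the lengths $2^a10^b26^c$~\cite{Turyn}. Fourth roots of unity give further lengths, all with prime factors in $\{2,3,5,11,13\}$~\cite{CHK}; see~\cite{YangFeng} for recent work on larger alphabets. Other lengths are reached by concatenation, which increases the size. For example, Du and Jiang~\cite{DuJiang} obtain sets of size
\[
2^{3+\lceil\log_2 r\rceil},
\]
where $r$ is the number of nonzero digits of $n$ in base $10^{13}$. To our knowledge, no fixed size has been shown to occur even for a set of lengths of positive density. In contrast, the approximate problem can be solved with a single polynomial, by the theorem of Kahane~\cite{Kahane} on ultra-flat polynomials (see~\cite{BombieriBourgain} for a quantitative form and~\cite{OpenAI} for coefficients $\pm1$).

We shall prove that four polynomials solve the exact problem for all large lengths. This is the case $h=0$ of the following result.

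\begin{theorem}
\label{thm:four}
Let $h\in\C[z]$. For all sufficiently large $n$, there are polynomials $f_1,\dots,f_4$ of degree $n-1$ with unimodular coefficients such that
\[
\abs{f_1(z)}^2+\abs{f_2(z)}^2+\abs{f_3(z)}^2+\abs{f_4(z)}^2+\abs{h(z)}^2
\]
is constant on the unit circle.
\end{theorem}

The freedom to choose $h$ lets us treat all larger sizes.

\begin{theorem}
\label{thm:all}
There is an absolute constant $n_0$ such that a complementary set of size $M$ and length $n$ exists for all $M\ge4$ and all $n\ge n_0$. If $M\ge n_0$, then such a set exists for every $n\ge1$.
\end{theorem}

Size $1$ is impossible for $n>1$, so for large lengths only the sizes $2$ and $3$ are left undecided. We do not compute $n_0$. Our coefficients need not be roots of unity, and we make no claim about the conjecture for coefficients $\pm1$.

Our starting point is Schmidt's analysis~\cite{Schmidt} of the polynomials $\sum_{k<n}e^{\pi ik^2/n}z^k$, in which one works directly with the autocorrelations and converts the resulting sums into integrals by the Euler-Maclaurin formula. The autocorrelation at shift $u$ is a geometric sum of modulus
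\[
\bigg\lvert\frac{\sin(\pi u^2/n)}{\sin(\pi u/n)}\bigg\rvert,
\]
so it comes entirely from the two ends of the range of summation. With four polynomials there is room to separate the ends from the rest. We combine two long sequences, which have smooth convex phases and no sharp ends, with two short sequences, which carry the ends. The autocorrelations at large shifts are then negligible. At small shifts, the Euler-Maclaurin formula identifies them with Fourier coefficients that we can prescribe. Finally, the short sequences allow us to remove the remaining error exactly.

Several of the ingredients are known. Shaping a spectrum by a nonlinear frequency sweep is classical in radar~\cite{Fowle}, and smoothed quadratic phases are central to~\cite{Kahane} and~\cite{BombieriBourgain}. The functions $S$ and $\chi$ below are standard in wavelet theory~\cite{Daubechies}. Combining four sequences with disjoint supports by a Hadamard matrix is a device used by Turyn~\cite{Turyn}; we let the supports overlap. Newton's method was used to pass from approximate to exact configurations in~\cite{CKM} and~\cite{IJM}, there for finitely many parameters and by computer.

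In the engineering literature, the coefficient sequences of a complementary set are called \emph{polyphase complementary codes}. Our results show that four pulses of constant amplitude can cancel all range sidelobes at every sufficiently large code length.

\section{Proof of Theorem~\ref{thm:four}}

We first fix notation. Write $e(x)=e^{2\pi ix}$. For a finitely supported sequence $a=(a_k)$, put
\[
c_u(a)=\sum_k a_{k+u}\overline{a_k},
\]
so that $c_{-u}(a)=\overline{c_u(a)}$ and $\abs{\sum_ka_kz^k}^2=\sum_uc_u(a)z^u$ for $\abs z=1$. We identify $h$ with its sequence of coefficients. Throughout, $n$ is sufficiently large. Implied constants may depend on $h$, on the fixed functions chosen below, and on the order of a derivative. We use the Euler-Maclaurin formula in its simplest form: for continuously differentiable $g$,
\begin{equation}
\sum_{0\le k\le m}g(k)-\int_0^mg(x)\,dx\ll\abs{g(0)}+\int_0^m\abs{g'(x)}\,dx. \label{eqn:EM}
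\end{equation}

Fix a smooth nondecreasing function $\alpha:\R\to[0,1]$ with $\alpha(t)=0$ for $t\le0$ and $\alpha(t)+\alpha(1-t)=1$. Then $S(t)=\sin(\pi\alpha(t)/2)$ satisfies $S(t)^2+S(1-t)^2=1$. Put
\[
N=n-1,\quad T=\lceil n^{1/1000}\rceil,\quad m=(N+3T)/2,\quad U=\lfloor m-3T\rfloor,
\]
and
\[
w(x)=S(x/T-3)\,S((m-x)/T-1).
\]
Thus $w$ vanishes outside $[3T,m-T]$ and equals $1$ on $[4T,m-2T]$.

Next we define the phase. Let
\[
\chi(\theta)=c\int_0^\theta(\sin 2\pi t)^{2999}\,dt,
\]
where $c$ is chosen so that $\chi(1/2)=1$. The function $\chi$ is even, has period $1$, is positive on $(0,1)$, and satisfies
\begin{equation}
\chi(\theta)+\chi(\theta+1/2)=1. \label{eqn:chi}
\end{equation}
Let $\Omega:[0,1]\to[0,1]$ be the inverse of $\theta\mapsto2\int_0^\theta\chi$, and put $\beta=1/3001$. Then $\Omega(1-s)=1-\Omega(s)$, and near $s=0$ the function $\Omega(s)$ is an analytic function of $s^\beta$ with a simple zero. Hence, for $0<s\le1/2$,
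\[
\Omega(s)\asymp s^\beta,\quad \Omega'(s)\asymp s^{\beta-1},\quad \Omega^{(j)}(s)\ll s^{\beta-j}.
\]
Define $\sigma(x)=5T+(x-5T)\alpha(x/T-5)$ for $x\le m/2$ and $\sigma(x)=m-\sigma(m-x)$ for $x>m/2$, and put
\[
\omega(x)=\Omega(\sigma(x)/m),\qquad \phi(x)=\int_0^x\omega(t)\,dt.
\]
The function $\omega$ is smooth and nondecreasing. It equals $\Omega(x/m)$ on $[6T,m-6T]$, equals a constant $\omega_0\asymp(T/n)^\beta$ for $x\le5T$, and equals $1-\omega_0$ for $x\ge m-5T$. Writing $d(x)=\min(x,m-x)$, we have
\begin{equation}
\begin{aligned}
\omega^{(j)}(x)&\ll d(x)^{-j}&&\text{for $d(x)\ge T$},\\
\omega'(x)&\gg n^{-\beta}/d(x)&&\text{for $d(x)\ge6T$}.
\end{aligned} \label{eqn:omega}
\end{equation}

The construction has two kinds of parameters. The first is a pair $p=(p_0,p_1)$ of smooth real functions on $[0,1]$ supported in $[1/10,9/10]$, which we call a \emph{correction}. We write $\norm p=\max_\ell(\sup\abs{p_\ell}+\sup\abs{p'_\ell})$. For $\ell\in\{0,1\}$ and $k\ge0$, put $\gamma_\ell(x)=\int_0^{\omega(x)}p_\ell(\theta)\,d\theta$ and
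\begin{align*}
a_k&=iS(4-k/T)\,e(\omega_0k),\\
b_{\ell,k}&=(-1)^{\ell k}\,w(k)\,e\big(\phi(k)+\tfrac{\ell}{4}\alpha(k/T-4)+\gamma_\ell(k)\big).
\end{align*}
Note that $d(x)\gg n$ on the support of $\gamma_\ell'$. The second parameter is a family $\rho=(\rho_{\ell,k})$ of real numbers that vanish unless $6T\le k\le U$. We define sequences $A_\ell$ and $B_\ell$, indexed by $k\ge0$, by
\[
A_{\ell,k}=a_k+ib_{\ell,k}\sin\rho_{\ell,k},\qquad B_{\ell,k}=b_{\ell,k}\cos\rho_{\ell,k},
\]
and put
\[
R_u(p,\rho)=c_u(A_0)+c_u(B_0)+c_u(A_1)+c_u(B_1)+\tfrac14c_u(h).
\]
We abbreviate $R_u(p,0)$ to $R_u(p)$.

\begin{lemma}
\label{lem:assemble}
If $R_u(p,\rho)=0$ for $1\le u\le U$, then there are polynomials $f_1,\dots,f_4$ as in Theorem~\ref{thm:four}.
\end{lemma}

\begin{proof}
The interval $J=[m-2T,m-T]$ is symmetric about $N/2$, and $\omega$ is constant on it. Hence there is a real number $\xi$ such that $b_{0,k}b_{1,N-k}\in e(\xi)\R$ for all integers $k\in J$. Put $\kappa=ie(\xi)$ and, for $0\le k\le N$, consider the column vector
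\[
v_k=\big(A_{0,k},\;B_{0,k},\;\kappa\overline{B_{1,N-k}},\;\kappa\overline{A_{1,N-k}}\big)^{\top}.
\]
We claim that $v_k$ has Euclidean length $1$ and that any two of its four entries are orthogonal as vectors in the plane.

For $k<m-2T$, the last two entries vanish. The first two are $iS(4-k/T)e(\omega_0k)$ and $S(k/T-3)e(\omega_0k)$ if $k\le4T$. Otherwise they are $ib_{0,k}\sin\rho_{0,k}$ and $b_{0,k}\cos\rho_{0,k}$ with $\abs{b_{0,k}}=1$. The case $k>m-T$ is the same up to signs and conjugation. For $k\in J$, only the middle two entries can be nonzero. They are orthogonal by the choice of $\kappa$, and $w(k)^2+w(N-k)^2=1$. This proves the claim.

Let $H$ be a real Hadamard matrix of order $4$. By the claim, every entry of $Hv_k$ is unimodular. The entries $f_1,\dots,f_4$ of $\sum_kHv_kz^k$ satisfy
\[
\abs{f_1(z)}^2+\dots+\abs{f_4(z)}^2+\abs{h(z)}^2=4\sum_uR_u(p,\rho)z^u\quad\text{for $\abs z=1$},
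\]
because reversing and conjugating a sequence preserves its autocorrelations. Since $A_\ell$ is supported in $[0,U]$ and $B_\ell$ in $[3T,m-T]$, we have $R_u(p,\rho)=0$ for $u>U$. So the right hand side is constant.
\end{proof}

We now evaluate $R_u(p)$ for small $u$. For a correction $q$, define
\[
\Lambda_u(q)=2\pi iu\int_0^1\big(q_0(\theta)+(-1)^uq_1(\theta)\big)e(u\theta)\,d\theta.
\]

\begin{lemma}
\label{lem:small}
Let $1\le u\le\sqrt n$. Then $R_u(0)\ll T+u^2$ and, for all corrections $p$ and $q$,
\[
R_u(p+q)-R_u(p)=\Lambda_u(q)+O\big(u^3(1+\norm p+\norm q)\norm q/n\big).
\]
\end{lemma}

\begin{proof}
Since $\omega$ is nondecreasing, we have
\[
0\le\phi(k+u)-\phi(k)-u\omega(k)\le u\big(\omega(k+u)-\omega(k)\big),
\]
and the sum of the right hand side over all $k$ is at most $u^2$. For $p=0$, we therefore find from~\eqref{eqn:EM} that
\begin{align*}
(-1)^{\ell u}c_u(b_\ell)&=\sum_{0\le k\le m}e(u\omega(k))+O(T+u^2)\\
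&=m\int_0^1e(u\Omega(s))\,ds+O(T+u^2)\\
&=2m\int_0^1\chi(\theta)e(u\theta)\,d\theta+O(T+u^2).
\end{align*}
For odd $u$, the main terms of $c_u(b_0)$ and $c_u(b_1)$ cancel. For even $u$, both vanish by~\eqref{eqn:chi}. As $c_u(a)\ll T$ and $c_u(h)\ll1$, the first assertion follows.

For the second assertion, put $\delta(x)=\int_0^{\omega(x)}q_\ell$. By~\eqref{eqn:omega},
\[
\gamma'_\ell\ll\norm p/n,\quad \delta'\ll\norm q/n,\quad\delta''\ll\norm q/n^2.
\]
Replacing $p$ by $p+q$ changes $c_u(b_\ell)$ by
\begin{equation}
\sum_kb_{\ell,k+u}\overline{b_{\ell,k}}\,\big[e(\delta(k+u)-\delta(k))-1\big]. \label{eqn:change}
\end{equation}
Only those $k$ for which $[k,k+u]$ meets the support of $\delta'$ need be considered. They satisfy $d(k)\gg n$, and so
\begin{align*}
b_{\ell,k+u}\overline{b_{\ell,k}}&=(-1)^{\ell u}e(u\omega(k))+O\big(u^2(1+\norm p)/n\big),\\
e(\delta(k+u)-\delta(k))-1&=2\pi iu\,\delta'(k)+O\big(u^2(1+\norm q)\norm q/n^2\big).
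\end{align*}
Hence, up to the error stated in the lemma,~\eqref{eqn:change} equals $2\pi iu(-1)^{\ell u}\sum_kg(k)$, where $g(x)=\delta'(x)e(u\omega(x))$. We have $g(0)=0$ and $g'\ll u\norm q/n^2$. Thus~\eqref{eqn:EM} and the substitution $\theta=\omega(x)$ give
\[
\sum_kg(k)=\int_0^1q_\ell(\theta)e(u\theta)\,d\theta+O(u\norm q/n).
\]
Summing over $\ell$ completes the proof.
\end{proof}

For large $u$, the absence of sharp ends gives a much stronger estimate.

\begin{lemma}
\label{lem:large}
Let $T\le L\le n^{1/10}$, and let $p$ be a correction with $p_\ell^{(j)}\ll n^{1/10}L^j$ for each fixed $j\ge0$. Then
\[
R_u(p)\ll n^{-30}\quad\text{for $u\ge TL$},
\]
where the implied constant depends on finitely many of those in the hypothesis.
\end{lemma}

\begin{proof}
We have $c_u(a)=c_u(h)=0$ and $c_u(b_\ell)=\pm\sum_kW(k)e(F(k))$, where
\begin{align*}
W(x)&=w(x+u)\,w(x)\,e\big(\tfrac\ell4\alpha((x+u)/T-4)-\tfrac\ell4\alpha(x/T-4)\big),\\
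F(x)&=\phi(x+u)-\phi(x)+\gamma_\ell(x+u)-\gamma_\ell(x).
\end{align*}
Let $x$ be in the support of $W$, and put
\[
D=\min(x,m-x-u),\quad\mu=\min(1,u/D),\quad\lambda=\min(D,n/L).
\]
Then $d\ge D\ge T$ on $[x,x+u]$. Since $\mu\ge u/n$, we also have
\begin{equation}
\mu\lambda\ge\min(D,u,u/L)\ge T. \label{eqn:gain}
\end{equation}

The hypothesis and~\eqref{eqn:omega} give $\gamma_\ell^{(j+1)}\ll n^{-9/10}(L/n)^j$, and therefore
\begin{equation}
\gamma_\ell^{(j+1)}(x+u)-\gamma_\ell^{(j+1)}(x)\ll n^{-4/5}\mu\,(L/n)^j\quad\text{for $j\ge0$}. \label{eqn:gamma}
\end{equation}
From~\eqref{eqn:omega} we get $\omega^{(j)}(x+u)-\omega^{(j)}(x)\ll\mu D^{-j}$. Moreover, $W$ is constant near $x$ unless $D\le5T$. Hence
\begin{equation}
W^{(j)}(x)\ll\lambda^{-j},\qquad F^{(j+1)}(x)\ll\mu\lambda^{-j}\quad\text{for $j\ge0$}. \label{eqn:upper}
\end{equation}

We next bound the distance from $F'(x)$ to the integers. If $D=x$, then $6T\le d\le D+u$ on $[x+u/4,x+u/2]$. Integrating the lower bound in~\eqref{eqn:omega} over this interval gives
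\[
\omega(x+u)-\omega(x)\gg n^{-\beta}\mu.
\]
The case $D=m-x-u$ is symmetric. On the other hand, $\omega(x+u)-\omega(x)\le1-2\omega_0$ and $\omega_0\gg n^{-\beta}$. Together with~\eqref{eqn:gamma} for $j=0$, this shows that
\[
\abs{F'(x)-\nu}\gg n^{-\beta}\mu\,(1+\abs\nu)\quad\text{for all $\nu\in\Z$}.
\]
By~\eqref{eqn:upper}, the function $V=1/(F'-\nu)$ thus satisfies
\[
V^{(j)}(x)\ll\frac{n^\beta}{\mu(1+\abs\nu)}\bigg(\frac{n^\beta}{\lambda}\bigg)^j.\]

Now integrate $\int W(x)e(F(x)-\nu x)\,dx$ by parts $s$ times. The new amplitude is a linear combination of products of $s$ derivatives of $V$ and one derivative of $W$, with orders adding up to $s$. By~\eqref{eqn:gain} and $T\ge n^{3\beta}$, it is
\[
\ll\bigg(\frac{n^{2\beta}}{\mu\lambda(1+\abs\nu)}\bigg)^s\le\frac{n^{-\beta s}}{(1+\abs\nu)^s}.
\]
Take $s=31/\beta$, integrate over $x$, and sum over $\nu$. The result follows from the Poisson summation formula.
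\end{proof}

To apply Lemma~\ref{lem:small}, we need corrections with prescribed values of $\Lambda_u$. Fix a smooth real function $\psi$ of period $1$ that vanishes on $[-1/5,1/5]$ and satisfies $\psi(\theta)+\psi(\theta+1/2)=1$. For a complex sequence $y=(y_u)_{u\ge1}$ that vanishes for $u>L$, where $L\le n$, let $q[y]$ be the correction
\[
\big(\psi(\theta)P(\theta),\;\psi(\theta)P(\theta+1/2)\big),\quad\text{where}\quad P(\theta)=2\re\sum_{u\ge1}\frac{y_u}{2\pi iu}\,e(-u\theta).
\]
Then, for $u\ge1$,
\begin{equation}
\Lambda_u(q[y])=2\pi iu\int_0^1P(\theta)e(u\theta)\,d\theta=y_u,\qquad q[y]_\ell^{(j)}\ll L^j\norm y_\infty\log n. \label{eqn:prescribe}
\end{equation}
Fix also a smooth function $\zeta\ge0$ of period $1/2$, supported in $[1/10,1/5]+\frac12\Z$, with $\int_0^{1/2}\zeta=1$. The correction $(\zeta,-\zeta)$ is annihilated by every $\Lambda_u$.

\begin{lemma}
\label{lem:approx}
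There is a correction $p$ with $\norm p\ll T^8$ and $p_\ell^{(j)}\ll T^{6+17j}$ for each fixed $j\ge0$ such that
\begin{align}
\abs{R_u(p)}&\le n^{-11}&&\text{for $u\ge1$}, \label{eqn:tiny}\\
\abs{\im(b_{0,k}\overline{b_{1,k}})}&\ge n^{-3}&&\text{for $6T\le k\le U$}. \label{eqn:angle}
\end{align}
\end{lemma}

\begin{proof}
Put $\epsilon_r=T^5n^{-3r/4}$. Starting from $p=0$, we carry out steps numbered $r=0,\dots,15$. We show that, after $r$ steps,
\begin{equation}
\norm p\ll T^8,\quad p_\ell^{(j)}\ll T^{6+(r+1)j},\quad\abs{R_u(p)}\le\epsilon_r\quad\text{for $u\ge1$}. \label{eqn:induction}
\end{equation}
For $r=0$, this follows from Lemma~\ref{lem:small} if $u\le T^2$ and from Lemma~\ref{lem:large} otherwise.

In step $r$, put $y_u=-R_u(p)$ for $u\le T^{r+2}$ and $y_u=0$ otherwise. Replace $p$ by $p+q$, where
\[
q=q[y]+t_r(\zeta,-\zeta)
\]
and $t_r\in[0,\epsilon_r]$ is specified below. By~\eqref{eqn:prescribe}, we have $\norm q\ll\epsilon_rT^{r+3}\le T^8$, and $p+q$ satisfies the first two bounds in~\eqref{eqn:induction} with $r+1$ in place of $r$. Lemma~\ref{lem:large} shows that $R_u(p)\ll n^{-30}$ for $u>T^{r+2}$ and that $R_u(p+q)\ll n^{-30}$ for $u>T^{r+3}$. For $u\le T^{r+3}\le T^{18}$, Lemma~\ref{lem:small} then gives
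\[
R_u(p+q)\ll n^{-30}+T^{80}\epsilon_r/n=o(\epsilon_{r+1}).
\]
This proves~\eqref{eqn:induction} up to $r=16$, and hence~\eqref{eqn:tiny}, for any choice of the $t_r$.

We take $t_r=0$ unless $r\in\{1,2\}$, and use $t_1$ and $t_2$ to arrange~\eqref{eqn:angle}. For $6T\le k\le U$, we have
\[
b_{0,k}\overline{b_{1,k}}=(-1)^ke(\vartheta_k),\quad\text{where}\quad\vartheta_k=-\frac14+\int_0^{\omega(k)}(p_0-p_1).
\]
So it suffices that each $\vartheta_k$ ends up at distance at least $n^{-3}$ from $\frac12\Z$. If $\omega(k)\le1/5$, then $\psi$ makes no contribution and $\vartheta_k=-1/4+O(\epsilon_1)$.

Suppose that $\omega(k)>1/5$ and $r\in\{1,2\}$. The value of $\vartheta_k$ after step $r$ is an affine function of $t_r$ with slope in $[2,4]$. Call $k$ \emph{bad in step} $r$ if this value is within $\epsilon_rn^{-2/3}$ of $\frac12\Z$. For $t_r$ uniformly distributed in $[0,\epsilon_r]$, this has probability at most $n^{-2/3}$. We can therefore choose $t_1$ so that at most $n^{1/3}$ indices are bad in step $1$, and then $t_2$ so that none of these is bad in step $2$. The steps after step $r$ change $\vartheta_k$ by a total of $O(\epsilon_{r+1}\log n)=o(\epsilon_rn^{-2/3})$. Hence the final distance from $\frac12\Z$ is at least $\epsilon_2n^{-2/3}/2\ge n^{-3}$.
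\end{proof}

We now complete the proof of Theorem~\ref{thm:four} by removing the error in~\eqref{eqn:tiny}. Let $p$ be as in Lemma~\ref{lem:approx}. For complex sequences $y$ supported on $1\le u<6T$, and $\rho$ as before, define
\[
\Psi(y,\rho)=\big(R_u(p+q[y],\rho)\big)_{1\le u\le U}.
\]
This is a smooth map between real vector spaces of the same dimension $2U$, and we give both spaces the maximum norm. By Lemma~\ref{lem:assemble}, it is enough to find a zero of $\Psi$.

Each phase $\gamma_\ell(k)$ is an affine function of $y$ whose linear part has norm $O(\log n)$. Each $R_u$ is, apart from a constant, a sum of $O(n)$ products of two sequence entries. Therefore the second derivative of $\Psi$, viewed as a bilinear map, satisfies
\begin{equation}
\norm{\Psi''}\ll n(\log n)^2\ll n^{3/2} \label{eqn:second}
\end{equation}
everywhere. We shall show that $\Psi'(0)$ is invertible and that
\begin{equation}
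\norm{\Psi'(0)^{-1}}\ll n^4. \label{eqn:inverse}
\end{equation}

Write the $u$th entry of $\Psi'(0)(y,0)$ as $y_u+E_u$. For $u\le T^{18}$, apply Lemma~\ref{lem:small} with $q=q[sy]$ and let $s$ tend to zero. In view of~\eqref{eqn:prescribe}, this gives $E_u\ll T^{64}\norm y_\infty/n$. For $u>T^{18}$ and $\norm y_\infty=1$, Lemma~\ref{lem:large} with $L=T^{17}$ gives $R_u(p+q[sy])\ll n^{-30}$ for $0\le s\le1$. Taylor's formula with $s=n^{-15}$ and~\eqref{eqn:second} then show that $E_u\ll n^{-13}$. Altogether,
\begin{equation}
\sum_{u=1}^U\abs{E_u}\le n^{-1/2}\norm y_\infty. \label{eqn:E}
\end{equation}

Since $a$ is supported in $[0,4T)$ and $\rho$ in $[6T,U]$, the $u$th entry of $\Psi'(0)(0,\rho)$ is
\[
Z_u=\sum_{j\ge0}\overline{a_j}\,\Delta_{u+j},\quad\text{where}\quad\Delta_k=i(b_{0,k}\rho_{0,k}+b_{1,k}\rho_{1,k}).
\]
To invert this relation, note that the numbers $\abs{a_j}$ decrease from $1$ to $0$. Hence
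\[
(1-z)\sum_{j\ge0}\abs{a_j}z^j=1-Q(z),
\]
where $Q(0)=0$ and the coefficients of $Q$ are nonnegative with sum $1$. By induction, the Taylor coefficients of $1/(1-Q)$ lie in $[0,1]$, and so those of $(1-z)/(1-Q)$ lie in $[-1,1]$. Because $\overline{a_j}=-i\abs{a_j}e(-\omega_0j)$, the Taylor coefficients of the reciprocal of $\sum_j\overline{a_j}z^j$ have modulus at most $1$. As $Z_u=0$ for $u>U$, we conclude that
\begin{equation}
\norm\Delta_\infty\le\sum_{u=6T}^U\abs{Z_u}. \label{eqn:Delta}
\end{equation}

Now put $\eta=\norm{\Psi'(0)(y,\rho)}_\infty$, so that $\abs{y_u+E_u+Z_u}\le\eta$ for $1\le u\le U$. The entries with $u\ge6T$, together with~\eqref{eqn:E} and~\eqref{eqn:Delta}, give
\[
\norm\Delta_\infty\le n\eta+n^{-1/2}\norm y_\infty.
\]
The entries with $u<6T$ give
\[
\norm y_\infty\le\eta+n^{-1/2}\norm y_\infty+4T\norm\Delta_\infty.
\]
It follows that $\norm y_\infty\ll Tn\eta$ and $\norm\Delta_\infty\ll n\eta$. Since $\rho$ is real,~\eqref{eqn:angle} implies $\norm\rho_\infty\le n^3\norm\Delta_\infty\ll n^4\eta$. This proves~\eqref{eqn:inverse}.

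Finally, consider the map $v\mapsto v-\Psi'(0)^{-1}\Psi(v)$ on the closed ball of radius $n^{-6}$ about the origin. By~\eqref{eqn:second} and~\eqref{eqn:inverse}, its Lipschitz constant is $O(n^{-1/2})$. By~\eqref{eqn:tiny} and~\eqref{eqn:inverse}, it moves the origin by $O(n^{-7})$. It is therefore a contraction of the ball into itself, and its fixed point is a zero of $\Psi$. This completes the proof of Theorem~\ref{thm:four}.

\section{Proof of Theorem~\ref{thm:all}}

We use a standard concatenation by the Fourier matrix (compare~\cite{Frank}), which has the same block structure as the Frank polynomials in~\cite{Schmidt}.

\begin{lemma}
\label{lem:concat}
Let $g_1,\dots,g_M$ be polynomials with unimodular coefficients and degrees $n_1-1,\dots,n_M-1$. If $\abs{g_1}^2+\dots+\abs{g_M}^2$ is constant on the unit circle, then there is a complementary set of size $M$ and length $n_1+\dots+n_M$.
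\end{lemma}

\begin{proof}
For $1\le j\le M$, the polynomial
\[
f_j(z)=\sum_{k=1}^Me(jk/M)\,z^{n_1+\dots+n_{k-1}}g_k(z)
\]
has unimodular coefficients and the required degree. By orthogonality, $\sum_j\abs{f_j}^2=M\sum_k\abs{g_k}^2$ on the unit circle.
\end{proof}

Size $4$ is given by Theorem~\ref{thm:four} with $h=0$. For $M\in\{5,6,7\}$, write
\[
n=4n'+r+(M-5)\quad\text{with $1\le r\le4$}.
\]
If $n$ is large, Theorem~\ref{thm:four} with $h(z)=1+z+\dots+z^{r-1}$ supplies four polynomials of degree $n'-1$. Apply Lemma~\ref{lem:concat} to these four polynomials, the polynomial $h$, and $M-5$ copies of the constant polynomial $1$. Only finitely many $h$ occur, so there is an $n_0\ge4$ such that the sizes $4$, $5$, $6$, and $7$ all occur for every $n\ge n_0$. Every larger size is obtained by adjoining sets of size $4$.

It remains to treat the case $n<n_0\le M$. Here the polynomials $\sum_{k=0}^{n-1}e(jk/M)z^k$ for $1\le j\le M$ are complementary, again by orthogonality. This proves Theorem~\ref{thm:all}.

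\end{document}
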